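\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{convention}{Convention}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\ts}{\mathsf T}
\newcommand{\fR}{\mathfrak R}
\newcommand{\cI}{\mathcal I_{a,z}}
\newcommand{\cD}{\mathcal D}
\newcommand{\dv}{\operatorname{div}_\pi}

\begin{document}

\title[A pointwise Bochner's formula]{Hypoelliptic entropy dissipation via a pointwise Bochner's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Li showed that a weighted relative Fisher information decays exponentially along a degenerate, non-reversible stochastic differential equation when a certain Hessian matrix is positive. We give a short proof, with the same hypotheses, matrix and rate. The information Gamma calculus is replaced by one pointwise identity, which follows from the Leibniz rule and one completed square. Like the original proof, ours discards boundary terms at infinity. We do so in a single step, which we justify on the torus and, under conditions on the coefficients, on the whole space.
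\end{abstract}
\maketitle

\section{Introduction}
Let $X_t\in\R^d$, $d=n+m$, solve the It\^o stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sqrt2\,a(X_t)\,dB_t,
\end{equation}
driven by an $n$-dimensional Brownian motion. The noise is degenerate when $m\ge1$, and the drift need not be a gradient.

At what rate does the density $p_t$ of $X_t$ approach the invariant density $\pi$? For reversible elliptic diffusions, Bakry and \'Emery \cite{BE} answer this by differentiating the Fisher information in time. With degenerate noise, that functional sees only $n$ directions. Feng and Li \cite{FL} add $m$ more, the columns of a matrix $z$. They prove that the resulting functional decays like $e^{-2\kappa t}$ if an explicit Hessian matrix $\fR$ dominates $\kappa(aa^\ts+zz^\ts)$. Their proof integrates by parts repeatedly to reach three Gamma operators. It expands these in coordinates, using six lemmas and an identity from \cite{FL1}, and then completes squares in the vectorized Hessian. The later papers \cite{BFL,FZL} use the same calculus.

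In this paper, we obtain the theorem from one local computation. We apply the Kolmogorov operator to the Fisher information density. The result contains a term that is cubic in $\nabla f$, where $f=\log(p/\pi)$, and we absorb it into the divergence of a flux $W$. All remaining second derivatives of $f$ then appear through the vectors $(\nabla^2f)a_i$, where $a_i$ are the columns of $a$. Completing the square in these vectors leaves exactly $\fR$, in a four-term closed form.

Several ingredients come from earlier work. The theorem and the matrix $\fR$ are due to Feng and Li, and $W$ collects the divergence corrections that they introduced in \cite{FL1,FL2}. Modified Fisher informations appear in \cite{V,AE}, and non-reversible drifts are treated in \cite{ACJ}. Pointwise computations on the Fisher information density go back to \cite{BE}; see \cite{B,M,V2} for degenerate diffusions and \cite{FJ} for a trajectorial version. In \cite{BG} the cubic term is assumed to vanish. Adding a divergence before completing squares is the systematic integration by parts of J\"ungel and Matthes \cite{JM}. Our contribution is the short derivation of the identity with its flux, and the closed form of $\fR$.

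Section \ref{sec:main} states the result, Section \ref{sec:ex} computes $\fR$ for underdamped Langevin dynamics, and Section \ref{sec:proof} contains the proof. The Appendix concerns boundary terms.

\section{Main result}\label{sec:main}

\subsection{Settings}
We keep the standing assumptions of \cite{FL}. The state space is $\R^d$ or the torus $\mathbb T^d$. The coefficients $a,b$ are smooth and Lipschitz, $a$ has rank $n$, and the weak H\"ormander condition holds. The density $p_t$ is smooth and positive for $t>0$. There is a unique invariant density $\pi$, which is also smooth and positive.

Write $A=aa^\ts$ and $d\pi=\pi\,dx$. For vectors $u,w$ and symmetric matrices $N,H$, put
\[
N[u]=\la u,Nu\ra,\qquad N:H=\operatorname{tr}(NH),\qquad \pa_w=\la w,\nabla\ra .
\]
For a vector field $w$ and a matrix field $N$, put $\dv w=\pi^{-1}\nabla\cdot(\pi w)$ and $\Delta_Ng=\dv(N\nabla g)$. Scalar differential operators act on vectors and matrices entry by entry. We have
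\begin{equation}\label{tb}
\Delta_A=\sum_i\big(\pa_{a_i}\pa_{a_i}+(\dv a_i)\pa_{a_i}\big)=A:\nabla^2+\pa_{\tilde b},
\qquad \tilde b=\sum_i\big(\pa_{a_i}a_i+(\dv a_i)a_i\big).
\end{equation}

Let $\gamma=\tilde b-b$ and $h=p/\pi$. The Fokker--Planck equation of \eqref{sde} reads $\pa_th=\dv(A\nabla h+h\gamma)$. Since $h=1$ is a solution, $\dv\gamma=0$. Hence
\begin{equation}\label{fp}
\pa_th=L^*h,\qquad L^*=\Delta_A+\pa_\gamma=A:\nabla^2+\pa_c,\qquad c=\tilde b+\gamma .
\end{equation}
Here $L^*$ is the formal adjoint in $L^2(\pi)$ of the generator $L=A:\nabla^2+\pa_b$.

\subsection{Structure condition and Hessian matrix}
\begin{assumption}[Structure condition]\label{as1}
There is a smooth $d\times m$ matrix field $z$, with columns $z_k$, such that $M=aa^\ts+zz^\ts$ is invertible and $\pa_{z_k}a_i\in\operatorname{Span}\{a_1,\dots,a_n\}$ for all $i,k$.
\end{assumption}

Thus $a_1,\dots,a_n,z_1,\dots,z_m$ is a frame. A sum $\sum_w$ runs over its $d$ vectors, so that $M=\sum_www^\ts$. For $u\in\R^d$, Assumption \ref{as1} gives unique coefficients $s_{ik}$, linear in $u$, with
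\begin{equation}\label{s}
(\pa_{z_k}A)u=\sum_j\big(\la\pa_{z_k}a_j,u\ra a_j+\la a_j,u\ra\pa_{z_k}a_j\big)=\sum_is_{ik}\,a_i .
\end{equation}

\begin{definition}[Hessian matrix]\label{def}
Fix $\beta\in\R$. For $u\in\R^d$, set
\begin{align}
W(x,u)&=\sum_w(\pa_wA)[u]\,w-\sum_i(\pa_{a_i}M)[u]\,a_i+\beta\big(\la\gamma,u\ra Au-A[u]\gamma\big),\label{W}\\
\ell_i(x,u)&=(\pa_{a_i}A)u-\pa_{Mu}a_i+\sum_ks_{ik}z_k+\frac\beta2\big(\la\gamma,u\ra a_i-\la a_i,u\ra\gamma\big).\label{ell}
\end{align}
Define symmetric matrix fields $Q$ and $\fR$ by $Q[u]=\dv W(\cdot,u)$, for constant $u$, and
\begin{equation}\label{R}
\fR[u]=\frac12(L^*M)[u]-\la\pa_{Mu}c,u\ra+Q[u]-\sum_iM^{-1}[\ell_i].
\end{equation}
\end{definition}

\begin{proposition}\label{same}
For every $\beta\in\R$, $\fR$ is the Hessian matrix defined in \cite{FL}.
\end{proposition}

\begin{assumption}[Hessian matrix condition]\label{as2}
For some $\kappa>0$, $\fR\succeq\kappa M$ at every point.
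\end{assumption}

\subsection{Entropy dissipation}
The weighted relative Fisher information is
\[
\cI(p\|\pi)=\int M[\nabla\log h]\,p\,dx=4\int M[\nabla\sqrt h]\,d\pi .
\]
For a general density we use the last expression, with weak derivatives. We work under the analytic convention of \cite{FL}, where its last clause is stated in the remark on the torus and the others are used tacitly.

\begin{convention}
The function $t\mapsto\cI(p_t\|\pi)$ is continuous at $0$ and may be differentiated under the integral sign, and integration by parts leaves no boundary terms.
\end{convention}

\begin{theorem}[Feng--Li]\label{main}
Under Assumptions \ref{as1} and \ref{as2}, if $\cI(p_0\|\pi)<\infty$, then
\[
\cI(p_t\|\pi)\le e^{-2\kappa t}\,\cI(p_0\|\pi),\qquad t\ge0 .
\]
\end{theorem}

\begin{corollary}[Feng--Li]\label{cor}
Under the same hypotheses,
\[
\int p_t\log\frac{p_t}\pi\,dx\le\frac{e^{-2\kappa t}}{2\kappa}\,\cI(p_0\|\pi),\qquad
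\int|p_t-\pi|\,dx\le e^{-\kappa t}\sqrt{\cI(p_0\|\pi)/\kappa}.
\]
\end{corollary}

The next statement supplements \cite{FL} and is not used in the proof of Theorem \ref{main}.

\begin{proposition}[Boundary terms]\label{bdry}
Theorem \ref{main} and Corollary \ref{cor} hold without the Convention on $\mathbb T^d$. They also hold without it on $\R^d$ if $\gamma$ is Lipschitz and
\begin{equation}\label{mom}
\int\Big(|M|+\sup_{|u|=1}|W(\cdot,u)|\Big)\,d\pi<\infty .
\end{equation}
\end{proposition}

For Lipschitz $\gamma$, condition \eqref{mom} holds whenever $z,\nabla z$ grow polynomially and $\pi$ has all moments. We do not know whether the Convention can be dropped on $\R^d$ for arbitrary smooth $z$ and $\pi$; this question is not addressed in \cite{FL} either.

\section{Example: underdamped Langevin dynamics}\label{sec:ex}
Take
\[
dx_t=v_t\,dt,\qquad dv_t=-\big(r(x_t)v_t+V'(x_t)\big)dt+\sqrt{2r(x_t)}\,dB_t,
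\]
so that $\pi\propto e^{-V(x)-v^2/2}$, $a=(0,\sqrt r)^\ts$ and $c=(-v,V'-rv)^\ts$. Choose $\beta=0$ and a constant $z=(\zeta_1,\zeta_2)^\ts$ with $\zeta_1\ne0$. Then $\pa_za=\mu a$ with $\mu=\zeta_1r'/(2r)$, and
\[
W=\zeta_1r'u_2^2\,z,\qquad \ell_1=2\mu\la a,u\ra z-\mu\la z,u\ra a .
\]
Formula \eqref{R} gives
\begin{align*}
\fR[u]={}&(Mu)_2(u_1+ru_2)-(V''-r'v)(Mu)_1u_2\\
&+\Big(\zeta_1^2r''-\zeta_1r'(\zeta_1V'+\zeta_2v)-\tfrac12r'v\Big)u_2^2-\mu^2\big(4ru_2^2+\la z,u\ra^2\big),
\end{align*}
in agreement with the first example of \cite{FL}. If $r$ is constant and $V''$ is bounded, then $W=0$, $M$ is constant and $\gamma=(-v,V')^\ts$ is Lipschitz, so Proposition \ref{bdry} applies.

\section{Proof}\label{sec:proof}

\subsection{Outline}
\begin{itemize}
\item[Step 1:] We derive a pointwise Bochner's formula for the Fisher information density.
\item[Step 2:] We check that \eqref{R} is the matrix of \cite{FL}. This step only compares two definitions.
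\item[Step 3:] We integrate the formula of Step 1.
\end{itemize}

\subsection{Proof of Step 1: pointwise Bochner's formula}
\begin{theorem}\label{bochner}
Let Assumption \ref{as1} hold, and let $h>0$ be a smooth solution of \eqref{fp}. Put $f=\log h$, $u=\nabla f$, $H=\nabla^2f$ and $F=h\,M[u]$. Then, with $W$ and $\ell_i$ evaluated at $(x,\nabla f(x))$,
\begin{equation}\label{key}
\pa_tF=L^*F+2\dv(hW)-2h\Big(\sum_iM\big[Ha_i+M^{-1}\ell_i\big]+\fR[u]\Big).
\end{equation}
\end{theorem}

\begin{proof}
Let $\cD=\pa_t-L^*-2\pa_{Au}$. For smooth functions $g,\tilde g$, the Leibniz rule and \eqref{fp} give
\[
(\pa_t-L^*)(hg)=h\,\cD g,\qquad
\cD(g\tilde g)=g\,\cD\tilde g+\tilde g\,\cD g-2\sum_i\pa_{a_i}g\,\pa_{a_i}\tilde g .
\]
Differentiating $\pa_tf=L^*f+A[u]$ with respect to $x_j$, we get
\[
\cD u_j=(\pa_jA):H+\la\pa_jc,u\ra+(\pa_jA)[u].
\]
Also $\pa_{a_i}u=Ha_i$ and $\cD M=-L^*M-2\pa_{Au}M$. Applying $\cD$ to the product $M[u]=\sum u_jM_{jk}u_k$ therefore yields
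\begin{equation}\label{one}
\begin{aligned}
\frac{(\pa_t-L^*)F}{2h}={}&-\sum_iM[Ha_i]+(\pa_{Mu}A):H-2\sum_i\la(\pa_{a_i}M)u,Ha_i\ra\\
&+\la\pa_{Mu}c,u\ra-\frac12(L^*M)[u]+\Big\{(\pa_{Mu}A)[u]-(\pa_{Au}M)[u]\Big\}.
\end{aligned}
\end{equation}
The cubic term in braces equals $\la W,u\ra$, because the $\beta$-term of \eqref{W} is orthogonal to $u$.

Next, the chain rule gives
\begin{equation}\label{two}
\frac{\dv(hW)}h=\la W,u\ra+Q[u]+T,\qquad T=\sum_{j,l}H_{jl}\frac{\pa W_j}{\pa u_l}.
\end{equation}
A summand $N[u]\,w$ of $W$ contributes $2\la Nu,Hw\ra$ to $T$, and $\la\gamma,u\ra Au$ contributes $\la\gamma,u\ra A:H+\la Au,H\gamma\ra$. Hence
\[
T=2\sum_w\la(\pa_wA)u,Hw\ra-2\sum_i\la(\pa_{a_i}M)u,Ha_i\ra+\beta\sum_i\big\la\la\gamma,u\ra a_i-\la a_i,u\ra\gamma,\,Ha_i\big\ra .
\]
By \eqref{s} and the symmetry of $H$, we have $\la(\pa_{z_k}A)u,Hz_k\ra=\sum_i\la s_{ik}z_k,Ha_i\ra$. Since $(\pa_{Mu}A):H=2\sum_i\la\pa_{Mu}a_i,Ha_i\ra$, comparison with \eqref{ell} shows that
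\begin{equation}\label{three}
T=(\pa_{Mu}A):H-2\sum_i\la(\pa_{a_i}M)u,Ha_i\ra+2\sum_i\la\ell_i,Ha_i\ra .
\end{equation}

Subtract \eqref{two} from \eqref{one} and use \eqref{three}. What remains is
\[
-\sum_i\big(M[Ha_i]+2\la\ell_i,Ha_i\ra\big)+\la\pa_{Mu}c,u\ra-\frac12(L^*M)[u]-Q[u].
\]
Completing the square gives \eqref{key}.
\end{proof}

\begin{remark}[Without the structure condition]
The proof uses only \eqref{three} and the value of $\la W,u\ra$. Both are unchanged for the alternative choice
\[
W=\sum_i\big(2\la\pa_{Mu}a_i,u\ra-(\pa_{a_i}M)[u]\big)a_i,\qquad \ell_i=M\big(\la\pa_ja_i,u\ra\big)_{j=1}^d,
\]
which needs no span condition. So Theorem \ref{main} has a version for any $z$ with $M$ invertible. The matrix that \eqref{R} then defines is in general different from that of \cite{FL}.
\end{remark}

\subsection{Proof of Step 2: the Hessian matrix}
\begin{proof}[Proof of Proposition \ref{same}]
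Here $u$ is a constant vector. The quadratic form in \cite{FL} is
\[
\big(\fR_a+\fR_z+|\mathsf D|^2+|\mathsf E|^2\big)+\big(\fR_{\gamma_a}+\fR_{\gamma_z}\big)+\big(\fR_\pi+\beta(\fR_{\mathcal I_a}-\fR_{\gamma_a})\big)-\big(|\Lambda_1|^2+|\Lambda_2|^2\big).
\]
We recall the four groups in our notation and simplify each.

(i) By definition, $\mathsf D_{ik}=\la\pa_{a_i}a_k,u\ra$, $\mathsf E_{ik}=\la\pa_{a_i}z_k,u\ra$ and $\fR_a+\fR_z=\sum_w\la w,u\ra\la\rho(w),u\ra$, where, with $\theta=A\nabla\log\pi$,
\[
\rho(w)=\sum_i\Big(\pa_{a_i}\pa_{a_i}w-\pa_w\pa_{a_i}a_i+(\nabla\cdot a_i)(\pa_{a_i}w-\pa_wa_i)-\pa_w(\nabla\cdot a_i)\,a_i\Big)+\pa_\theta w-\pa_w\theta .
\]
(Two sums in $\fR_z$ are printed in \cite{FL} with $k\le n$; as in their derivation there, $k$ runs up to $m$.) By \eqref{tb}, $\rho(w)=\Delta_Aw-\pa_w\tilde b$. Since
\[
\tfrac12\Delta_A\big(\la w,u\ra^2\big)=\la w,u\ra\la\Delta_Aw,u\ra+\sum_i\la\pa_{a_i}w,u\ra^2,
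\]
the first group equals $\frac12(\Delta_AM)[u]-\la\pa_{Mu}\tilde b,u\ra$.

(ii) By definition, $\fR_{\gamma_a}=\frac12(\pa_\gamma A)[u]-\la\pa_{Au}\gamma,u\ra$, and $\fR_{\gamma_z}$ is the same with $zz^\ts$ in place of $A$. So the first two groups add up to $\frac12(L^*M)[u]-\la\pa_{Mu}c,u\ra$.

(iii) By definition, $\fR_{\mathcal I_a}=\la\gamma,u\ra\la\tilde b,u\ra-\frac12(\pa_\gamma A)[u]$, and $\fR_\pi$ is
\[
2\sum_{i,k}\Big(\la a_i,u\ra\big\la\pa_{z_k}\pa_{z_k}a_i+(\dv z_k)\pa_{z_k}a_i,u\big\ra+\la\pa_{z_k}a_i,u\ra^2\Big)=(\Delta_{zz^\ts}A)[u]
\]
minus the same expression with $a$ and $z$ exchanged. Thus $\fR_\pi=(\Delta_MA-\Delta_AM)[u]$. This is $\dv$ of the first two terms of \eqref{W}, which equal $M\nabla(A[u])-A\nabla(M[u])$. Moreover, $\dv(Au)=\la\tilde b,u\ra$ and $\dv\gamma=0$ give
\[
\dv\big(\la\gamma,u\ra Au-A[u]\gamma\big)=\la\pa_{Au}\gamma,u\ra+\la\gamma,u\ra\la\tilde b,u\ra-(\pa_\gamma A)[u]=\fR_{\mathcal I_a}-\fR_{\gamma_a}.
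\]
So the third group is $Q[u]$.

(iv) Let $y^1,\dots,y^d$ denote the coordinates of a vector $y$ in the frame, so that $M^{-1}[y]=\sum_l(y^l)^2$. In \cite{FL} the coordinates of $\pa_ja_k$, $\pa_jz_k$ and $\gamma$ are called $\lambda$, $\omega$ and $\alpha$. In each of $\Lambda_1,\Lambda_2$, the two sums containing $\omega$ cancel. In $\Lambda_2$, the terms $\mathsf E_{il}$ and $-\la\pa_{a_i}z_l,u\ra$ cancel as well. The rest of the definition reads
\[
(\Lambda_1)_{il}=\xi_i^l+\la\pa_{a_i}a_l,u\ra,\qquad
(\Lambda_2)_{il}=\xi_i^{n+l}+\la\pa_{z_l}a_i,u\ra+\sum_k\la a_k,u\ra(\pa_{z_l}a_k)^i,
\]
where
\[
\xi_i=\sum_k\la a_k,u\ra\pa_{a_i}a_k-\sum_w\la w,u\ra\pa_wa_i+\frac\beta2\big(\la\gamma,u\ra a_i-\la a_i,u\ra\gamma\big).
\]
By \eqref{s}, $(\Lambda_2)_{il}=\xi_i^{n+l}+s_{il}$. Hence $\sum_l(\Lambda_1)_{il}a_l+\sum_l(\Lambda_2)_{il}z_l=\ell_i$, and the last group is $\sum_iM^{-1}[\ell_i]$.
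\end{proof}

\subsection{Proof of Step 3: entropy dissipation}
\begin{proof}[Proof of Theorem \ref{main}]
The first two terms on the right of \eqref{key} equal $\dv(A\nabla F+F\gamma+2hW)$, which integrates to zero against $\pi$ by the Convention. Therefore
\begin{equation}\label{int}
\frac d{dt}\cI(p_t\|\pi)=-2\int\Big(\sum_iM\big[Ha_i+M^{-1}\ell_i\big]+\fR[\nabla f]\Big)p_t\,dx\le-2\kappa\,\cI(p_t\|\pi),
\end{equation}
and Gr\"onwall's lemma applies.
\end{proof}

This is our only use of the Convention. By (iv), the equality in \eqref{int} is the dissipation identity of \cite{FL}. So the boundary term that we discard vanishes exactly when their identity holds.

Fix $\chi\in C_c^\infty(\R^d;[0,1])$ equal to $1$ near the origin, and put $\chi_R(x)=\chi(x/R)$ for $R\ge1$. On the torus put $\chi_R=1$. Since $a$ and $b$ grow at most linearly, $L\chi_R$ and $\nabla\chi_R$ are uniformly bounded. They tend to $0$ pointwise as $R\to\infty$.

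\begin{proof}[Proof of Corollary \ref{cor}]
We first show that $h_t\to1$ in $L^1(\pi)$. By Theorem \ref{main}, $\int M[\nabla\sqrt{h_t}]\,d\pi\to0$. By the Poincar\'e inequality on balls, any sequence of times tending to infinity has a subsequence along which $h_t$ converges in $L^1_{\rm loc}$ to a constant. Invariance of $\pi$ gives $\int_Ep_t\,dx\le K\pi(E)+\int(p_0-K\pi)^+dx$ for all Borel sets $E$ and all $K>0$. So the densities $p_t$ are tight, the constant is $1$, and the convergence holds in $L^1(\pi)$.

Define $\Phi_K$ by $\Phi_K(1)=\Phi_K'(1)=0$ and $\Phi_K''(y)=\min\{K,1/y,K/y^2\}$. Then $0\le\Phi_K(y)\le C_K|y-1|$, and $\Phi_K(y)$ increases to $y\log y-y+1$ as $K\to\infty$. Also
\[
(\pa_t-L^*)\Phi_K(h)=-\Phi_K''(h)A[\nabla h]\ge-F .
\]
Integrate this against $\chi_R\pi$ over the time interval $[t,\tau]$, with $t>0$, and let $R\to\infty$. By dominated convergence,
\[
\int\Phi_K(h_t)\,d\pi\le C_K\|h_\tau-1\|_{L^1(\pi)}+\int_t^\tau\cI(p_s\|\pi)\,ds .
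\]
Now use Theorem \ref{main}, let $\tau\to\infty$, and then let $K\to\infty$. This proves the first bound for $t>0$, and it extends to $t=0$ by lower semicontinuity of the entropy. The second bound follows from Pinsker's inequality.
\end{proof}

\section*{Appendix: Boundary terms}
\begin{proof}[Proof of Proposition \ref{bdry}]
On the torus, $\gamma$ is Lipschitz and \eqref{mom} is automatic, so we treat both cases together. The proof of Corollary \ref{cor} used only the conclusion of Theorem \ref{main}, so it suffices to prove the latter. We use two standard facts about SDEs with smooth Lipschitz coefficients.
\begin{itemize}
\item[(a)] If the invariant density is smooth and positive, the time reversal of the stationary solution solves the martingale problem for $L^*$ \cite{MNS}.
\item[(b)] The solution is differentiable in mean square with respect to its starting point, and the derivative solves the linearized equation \cite[Chapter 5]{Fr}.
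\end{itemize}

\emph{Regular data.} Let $h_0$ be smooth, positive, and constant outside a compact set. The drift $c=b+2\gamma$ is Lipschitz. Let $Y^x_t$ solve \eqref{sde} with $c$ in place of $b$ and $Y_0^x=x$, and let $J_t^x$ be its derivative in $x$. By (a) and (b),
\[
h_t(x)=\mathbb E\,h_0(Y_t^x),\qquad \nabla h_t(x)=\mathbb E\big[(J^x_t)^\ts\nabla h_0(Y_t^x)\big].
\]
The linearized equation has bounded coefficients, so $\mathbb E|J_t^x|^2$ is bounded uniformly in $x$ on bounded time intervals. On such intervals $h$, $1/h$ and $\nabla h$ are therefore bounded, and $F_t\to F_0$ pointwise as $t\to0$. By \eqref{mom}, $F$ and $h|W|$ are dominated there by one $\pi$-integrable function. For $0<s<t$, \eqref{key} and Assumption \ref{as2} give
\[
e^{2\kappa t}\!\int\chi_RF_t\,d\pi\le e^{2\kappa s}\!\int\chi_RF_s\,d\pi+\int_s^te^{2\kappa\tau}\!\int\big(F\,L\chi_R-2h\la W,\nabla\chi_R\ra\big)\,d\pi\,d\tau .
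\]
Letting $R\to\infty$ and then $s\to0$ proves the estimate for such $h_0$.

\emph{General data.} Let $\mathcal E(g)=\int M[\nabla g]\,d\pi$ and $g=\sqrt{h_0}$. Truncate $g$ from above, multiply it by $\chi_R$, and mollify. Since $\mathcal E(\chi_R)\to0$ by \eqref{mom}, this produces $g_j\in C_c^\infty$ with $g_j\to g$ in $L^2(\pi)$ and $\mathcal E(g_j)\to\mathcal E(g)$. Let $h_0^j$ be $g_j^2+1/j$, normalized to have $\pi$-integral $1$. Then $h_0^j$ is regular, $h_0^j\to h_0$ in $L^1(\pi)$, and
\[
\limsup_j\mathcal E\big((h_0^j)^{1/2}\big)\le\mathcal E(g).
\]
The evolution is a contraction in $L^1(\pi)$, so $(h_t^j)^{1/2}\to h_t^{1/2}$ in $L^2(\pi)$. Since $\mathcal E$ is lower semicontinuous on $L^2(\pi)$, the estimate passes to the limit.
\end{proof}

\end{document}
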